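\documentclass{amsart}
\numberwithin{equation}{section}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\str}{str}
\def\n{\mathfrak{n}}
\def\p{\mathfrak{p}}
\def\ev{\mathrm{even}}
\def\od{\mathrm{odd}}

\title[Symmetry in the growth of cohomology]{Symmetry in the growth of cohomology over complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

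\begin{document}

\begin{abstract}
\noindent We compare the lengths of $\Ext^n(M,N)$ and $\Ext^n(N,M)$, for large $n$, over a complete intersection. Their leading terms agree, except that even and odd degrees are interchanged when the dimension of the ring and the complexity of the pair have opposite parity. This answers a question of Briggs, McCormick and Pollitz. The result holds over any Gorenstein local ring, provided one of the two modules has finite complete intersection dimension.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $R$ be a local complete intersection of dimension $d$, and let $M$ and $N$ be finitely generated $R$-modules whose $\Ext$ modules have finite length. By work of Gulliksen \cite{Gul} the length $\ell\Ext^n_R(M,N)$ is eventually given by a quasi-polynomial $q_{M,N}(n)$ of period two. Avramov and Buchweitz \cite{ABsupp} proved that $q_{M,N}$ and $q_{N,M}$ have the same degree $r-1$, where $r$ is the complexity of the pair. Briggs, McCormick and Pollitz \cite{BMP} showed that the leading terms also coincide when $N$ is the residue field, and they asked whether this is so for all pairs. We show that it is not, and that the correct statement is
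\begin{displaymath}
\ell\Ext^n_R(N,M) = \ell\Ext_R^{n+d+r}(M,N) + O(n^{r-2}).
\end{displaymath}
So the answer is positive whenever $d+r$ is even, and it is always positive for the sum of two consecutive lengths. When $d+r$ is odd the leading coefficients in even and in odd degrees trade places. This produces counterexamples of every positive complexity (Example \ref{ex_linear}), and also one in which $M$ has finite length (Example \ref{ex_DHM}).

The reason for the shift is that the two $\Ext$ modules are the cohomology of a pair of complexes which are dual to one another over the ring of cohomology operators. At a generic point of their common support the duality preserves lengths and moves degrees by the codimension. This gives a comparison of multiplicities with no finite length hypothesis (Theorem \ref{thm_cycles}). The formula above is deduced in Theorem \ref{thm_growth}, in a sharper form which also controls the second coefficient. For this it is enough that $R$ is Gorenstein and that one of the modules has finite complete intersection dimension.

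In the last section we ask when the interchange is visible. For pairs of maximal complexity over rings containing a field, and for graded modules over rings defined by forms of one degree, this depends only on the dimensions of the modules (Theorem \ref{thm_criterion}).

\section{Duality over the ring of cohomology operators}\label{sec_duality}

Throughout, local rings are commutative and noetherian, modules over them are finitely generated, and complexes are graded cohomologically. For a graded object $E$ we set $E(a)^n = E^{a+n}$.

In this section $(Q,\n,k)$ is a Gorenstein local ring, $f_1,\ldots,f_c\in \n$ is a regular sequence, and $R = Q/(f_1,\ldots,f_c)$ has dimension $d$. We write
\begin{displaymath}
S = Q[\chi_1,\ldots,\chi_c]
\end{displaymath}
for the polynomial ring on variables of degree $2$. It is Gorenstein of Krull dimension $s = d+2c$. We denote by $K$ the Koszul dg algebra over $Q$ with generators $\varepsilon_1,\ldots,\varepsilon_c$ of degree $-1$ and $\partial\varepsilon_j = f_j$. An $R$-module is viewed as a dg $K$-module via $K\to R$.

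Our aim is to compare $\Ext^*_R(M,N)$ and $\Ext^*_R(N,M)$ when at least one of $M$ and $N$ has finite projective dimension over $Q$. We first compute both of them by finitely generated dg $S$-modules, and then check that these are dual to each other.

\begin{defn}
A \emph{model} of an $R$-module $M$ is a quasi-isomorphism of dg $K$-modules $F\to M$, where $F$ is bounded and each non-zero $F^i$ is a maximal Cohen--Macaulay $Q$-module. The model is \emph{free} if each $F^i$ is a free $Q$-module.
\end{defn}

\begin{lem}\label{lem_model}
Every $R$-module has a model. If it has finite projective dimension over $Q$ then it has a free model.
\end{lem}
\begin{proof}
Choose a semifree resolution $P\to M$ over $K$ with each $P^i$ finitely generated over $Q$ and $P^i=0$ for $i>0$. In particular $P$ is a $Q$-free resolution of $M$. Fix $m>\dim Q$. Then $P^{<-m}\oplus \partial(P^{-m-1})$ is an acyclic dg $K$-submodule of $P$, and we let $F$ be the quotient. The module $F^{-m}$ is an $m$th syzygy of $M$ over $Q$. It is therefore zero or maximal Cohen--Macaulay, and it is free if $M$ has finite projective dimension over $Q$. The other terms of $F$ are free.
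\end{proof}

Let $F$ and $G$ be dg $K$-modules. The differential of $\Hom_Q(F,G)$ is the graded commutator $[\partial,-]$. The operators $\lambda_j=[\varepsilon_j,-]$ square to zero and anticommute with each other. They also anticommute with $[\partial,-]$, since $[\partial,\varepsilon_j]=f_j$ is central. We thus obtain a dg $S$-module
\begin{displaymath}
X(F,G) = S\otimes_Q \Hom_Q(F,G) \quad \text{with differential} \quad D = [\partial,-] + \sum_{j=1}^c \chi_j\lambda_j .
\end{displaymath}
This construction is due to Avramov and Buchweitz \cite{ABreg}. If $\Hom_Q(F,G)$ is bounded below then the $(\chi)$-adic filtration of $X(F,G)$ is finite in each degree. The associated graded complex is $S\otimes_Q\Hom_Q(F,G)$ with the differential $[\partial,-]$.

\begin{lem}\label{lem_ext}
Let $F$ and $G$ be models of $M$ and $N$, at least one of which is free. Then $H^nX(F,G)\cong \Ext^n_R(M,N)$ for all $n$.
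\end{lem}
\begin{proof}
Choose a semifree resolution $P\to F$ over $K$ as in the proof of Lemma \ref{lem_model}. The operators $\varepsilon_j$ form a system of homotopies for $f_1,\ldots,f_c$ on the $Q$-free resolution $P$ of $M$, with all higher homotopies zero. Such a system determines an $R$-free resolution $U$ of $M$, by the construction of Shamash and Eisenbud \cite[Theorem~7.2]{Eis}, and $X(P,N)$ is the complex $\Hom_R(U,N)$.

Now consider the maps
\begin{displaymath}
\Hom_Q(F,G)\longrightarrow \Hom_Q(P,G)\longrightarrow \Hom_Q(P,N).
\end{displaymath}
The second is a quasi-isomorphism because $P$ is a bounded above complex of free modules. So is the first, because $\Ext^{>0}_Q(F^i,G^j)=0$ for all $i$ and $j$: either $F^i$ is free, or $G^j$ is free and $Q$ is Gorenstein. The three complexes are bounded below and the maps commute with the $\lambda_j$. The $(\chi)$-adic filtration then shows that $X(F,G)\to X(P,G)\to X(P,N)$ are quasi-isomorphisms.
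\end{proof}

\begin{lem}\label{lem_dual}
Let $F$ and $G$ be models, at least one of which is free. Then there is an isomorphism of dg $S$-modules
\begin{displaymath}
X(G,F)\cong \Hom_S(X(F,G),S).
\end{displaymath}
\end{lem}
\begin{proof}
Suppose $F$ is free. Let $\str\colon \Hom_Q(F,F)\to Q$ be the supertrace, which is zero on maps of non-zero degree and on graded commutators. For $\beta\in\Hom_Q(G,F)$ and $\alpha\in \Hom_Q(F,G)$ set $\langle\beta,\alpha\rangle=\str(\beta\alpha)$. The terms of $F$ are free of finite rank and those of $G$ are reflexive, so this pairing identifies each of the two graded modules with the $Q$-dual of the other. Extend it $S$-bilinearly. If $\delta$ is $\partial$ or one of the $\varepsilon_j$ then
\begin{displaymath}
0=\str[\delta,\beta\alpha] = \langle[\delta,\beta],\alpha\rangle + (-1)^{|\beta|}\langle\beta,[\delta,\alpha]\rangle .
\end{displaymath}
Hence $\langle D\beta,\alpha\rangle+(-1)^{|\beta|}\langle\beta,D\alpha\rangle=0$. The pairing therefore identifies each of $X(F,G)$ and $X(G,F)$ with the $S$-dual of the other. This conclusion is symmetric, so it also covers the case in which $G$ is free.
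\end{proof}

\begin{notation}
For the rest of the section $M$ and $N$ are $R$-modules, at least one of which has finite projective dimension over $Q$. We fix models $F$ and $G$, one of them free, and put
\begin{displaymath}
H(M,N)=H^*X(F,G) \quad\text{and}\quad H(N,M)=H^*X(G,F).
\end{displaymath}
These are finitely generated graded $S$-modules. By Lemma \ref{lem_ext} their components are $\Ext^n_R(M,N)$ and $\Ext^n_R(N,M)$. As $S$ lives in even degrees, each is the direct sum of its even and its odd part.
\end{notation}

\begin{prop}\label{prop_ss}
There is a convergent spectral sequence of graded $S$-modules
\begin{displaymath}
E_2^p=\Ext^p_S(H(M,N),S)(-p)\ \Longrightarrow\ H(N,M), \qquad 0\leq p\leq s,
\end{displaymath}
whose differentials $E_m^p\to E_m^{p+m}$ have degree one.
\end{prop}
\begin{proof}
Write $X=X(F,G)$, and let $0\to S\to I^0\to\cdots\to I^s\to 0$ be a graded injective resolution. As a graded module, $X$ is a finite sum of shifts of modules $S\otimes_Q C$ with $C$ maximal Cohen--Macaulay over $Q$. So $\Ext_S^{>0}(X,S)=0$ as graded modules, and
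\begin{displaymath}
0\to\Hom_S(X,S)\to\Hom_S(X,I^0)\to\cdots\to\Hom_S(X,I^s)\to 0
\end{displaymath}
is an exact sequence of dg modules. By Lemma \ref{lem_dual} the totalization of $\Hom_S(X,I^\bullet)$ thus has cohomology $H(N,M)$. Filter it by the index of $I^\bullet$. The filtration is finite, and injectivity gives $E_1^p=\Hom_S(H(M,N),I^p)(-p)$. The description of $E_2$ follows.
\end{proof}

\begin{thm}\label{thm_cycles}
The modules $H(M,N)$ and $H(N,M)$ have the same support in $\Spec S$. Let $\p$ be a minimal prime of this support. If $\p$ has even height then
\begin{displaymath}
\ell\, H(N,M)^\ev_\p = \ell\, H(M,N)^\ev_\p \quad\text{and}\quad \ell\, H(N,M)^\od_\p = \ell\, H(M,N)^\od_\p .
\end{displaymath}
If $\p$ has odd height then
\begin{displaymath}
\ell\, H(N,M)^\ev_\p = \ell\, H(M,N)^\od_\p \quad\text{and}\quad \ell\, H(N,M)^\od_\p = \ell\, H(M,N)^\ev_\p .
\end{displaymath}
\end{thm}
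\begin{proof}
By Proposition \ref{prop_ss} the support of $H(N,M)$ is contained in that of $H(M,N)$. Our hypothesis is symmetric in $M$ and $N$, so the supports are equal.

Let $h$ be the height of $\p$. The ring $S_\p$ is Gorenstein of dimension $h$ and $H(M,N)_\p$ has finite length. Hence $(E_2^p)_\p=0$ for $p\neq h$, and
\begin{displaymath}
H(N,M)_\p\cong \Ext^h_S(H(M,N),S)(-h)_\p
\end{displaymath}
compatibly with the decompositions into even and odd parts. On modules of finite length $\Ext^h_{S_\p}(-,S_\p)$ is Matlis duality, which preserves length. The shift by $h$ accounts for the two cases.
\end{proof}

\begin{cor}\label{cor_height}
Suppose $M$ has finite projective dimension over $Q$ and $\Ext^n_R(M,M)=0$ for all large odd $n$. Then every minimal prime of the support of $H(M,M)$ which does not contain $(\chi_1,\ldots,\chi_c)$ has even height.
\end{cor}
\begin{proof}
At such a prime the odd part of $H(M,M)$ vanishes and the even part does not.
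\end{proof}

\begin{rem}
When $Q$ is regular the equality of supports is known. For support varieties it is due to Avramov and Buchweitz \cite{ABsupp}, and Liu and Pollitz \cite{LP} gave another proof by duality over an exterior algebra. On $\Proj S$ the complex $X(F,G)$ is the complex of morphisms between two matrix factorizations of $\sum \chi_jf_j$, as in the work of Burke and Walker \cite{BW}. The use of Grothendieck duality on this hypersurface to obtain symmetry of vanishing is due to Stevenson \cite{Ste}. Self-duality of a twisted complex over the ring of operators is also the basis of \cite{BMP}. What Theorem \ref{thm_cycles} adds is the comparison of multiplicities, with their parities, for an arbitrary pair.
\end{rem}

\section{Symmetry of growth}\label{sec_growth}

By a \emph{quasi-polynomial} we mean a function $\mathbb{Z}\to\mathbb{Q}$ which is given by one polynomial on the even integers and by another on the odd integers. Its degree is the larger of the two degrees. We give the zero function degree $-1$, and a quasi-polynomial whose degree is bounded by a negative number is understood to be zero.

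We keep the notation of Section \ref{sec_duality} for a moment. Let $E$ be a finitely generated graded $S$-module which is killed by a power of $\n$. Then $\ell E^n$ is given for large $n$ by a quasi-polynomial $q_E$, which has degree $\dim E-1$ if $E\neq 0$.

\begin{lem}\label{lem_hilb}
Let $E$ be as above, of dimension at most $r$.
\begin{itemize}
\item[$(i)$] The module $\Ext^p_S(E,S)$ is killed by a power of $\n$ and has dimension at most $s-p$. It is zero for $p<s-r$.
\item[$(ii)$] For all $n$ we have $\sum_p(-1)^p q_{\Ext^p_S(E,S)}(n)=(-1)^{d-1}q_E(-n-2c)$.
\end{itemize}
\end{lem}
\begin{proof}
A prime $\p$ containing $\n S$ has height $s-\dim S/\p$. Since $S_\p$ is Gorenstein, $\Ext^p_S(E,S)_\p$ vanishes when $p$ exceeds the height of $\p$. Moreover the grade of $E$ is its codimension. This proves (i).

In (ii) we may assume $c\geq 1$, as otherwise both sides are zero. Both sides are additive on short exact sequences. The module $E$ has a finite filtration by graded modules over $k[\chi]=S/\n S$, and these have finite graded free resolutions over $k[\chi]$. So it suffices to treat $E=k[\chi](-a)$. Then $\Ext_S^p(E,S)$ is $k[\chi](a)$ for $p=d+c$ and is zero otherwise. Both sides of (ii) vanish if $n+a$ is odd. If $n+a=2m$ then the claim is the identity
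\begin{displaymath}
(-1)^{d+c}\binom{m+c-1}{c-1}=(-1)^{d-1}\binom{-m-1}{c-1}. \qedhere
\end{displaymath}
\end{proof}

Recall from \cite{AGP} that a module $M$ over a local ring $(R,\mathfrak{m})$ has \emph{finite complete intersection dimension} if there are a flat local map $R\to R'$ and a surjection of local rings $Q\to R'$, with kernel generated by a regular sequence, such that $R'\otimes_RM$ has finite projective dimension over $Q$. By a theorem of Sather-Wagstaff \cite[Theorem~F]{SW} these can then be chosen so that $R'/\mathfrak{m}R'$ is artinian and Gorenstein. If $R$ is a complete intersection that theorem is not needed: for every $M$ one can take $R'$ to be the completion of $R$ and $Q$ to be regular.

\begin{thm}\label{thm_growth}
Let $R$ be a Gorenstein local ring of dimension $d$, and let $M$ and $N$ be $R$-modules, at least one of which has finite complete intersection dimension. Suppose $\Ext^n_R(M,N)$ has finite length for $n\gg0$. Then so does $\Ext^n_R(N,M)$, and for large $n$ these lengths are given by quasi-polynomials $q_{M,N}$ and $q_{N,M}$ of the same degree $r-1$. The quasi-polynomial
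\begin{equation}\label{eq_recip}
q_{N,M}(n)-(-1)^{r-1}q_{M,N}(d-r-n)
\end{equation}
has degree at most $r-2$. If $r\geq 2$ then its coefficient of $n^{r-2}$ is non-negative and does not depend on the parity of $n$.
\end{thm}
\begin{proof}
Choose $R\to R'\leftarrow Q$ for one of the two modules, with $R'/\mathfrak{m}R'$ artinian and Gorenstein. Then $R'$ is Gorenstein of dimension $d$, and so $Q$ is Gorenstein. Base change to $R'$ commutes with $\Ext$ and multiplies all lengths by $\ell(R'/\mathfrak{m}R')$. We may therefore assume that we are in the situation of Section \ref{sec_duality}.

Put $H=H(M,N)$ and $E=H^{\geq n_0}$, where $n_0$ is so large that the components of $E$ have finite length. Being finitely generated, $E$ is killed by a power of $\n$. So $q_{M,N}=q_E$ exists, and we let $r-1$ be its degree. The quotient $H/E$ is killed by a power of $(\chi)$. The same is then true of the finitely generated modules $\Ext_S^p(H/E,S)$, so they vanish in large degrees. Hence
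\begin{displaymath}
\Ext^p_S(H,S)\cong\Ext^p_S(E,S)\quad\text{in large degrees.}
\end{displaymath}
By Proposition \ref{prop_ss} and Lemma \ref{lem_hilb}(i) the components of $H(N,M)$ have finite length in large degrees, so $q_{N,M}$ exists too. If $r=0$ then each $\Ext^p_S(E,S)$ has finite length. In that case $q_{N,M}=0$ and we are done.

Suppose $r\geq1$, and set
\begin{displaymath}
h=s-r,\qquad A=\Ext_S^h(E,S),\qquad B=\Ext_S^{h+1}(E,S).
\end{displaymath}
We write $\equiv$ for equality up to a quasi-polynomial of degree at most $r-3$. Consider the spectral sequence of Proposition \ref{prop_ss} in large degrees. By Lemma \ref{lem_hilb}(i) the terms with $p<h$ vanish, and the terms with $p\geq h+2$ come from modules of dimension at most $r-2$. So the terms with $p=h$ and $p=h+1$ receive no differentials, and the differentials leaving them land in terms of the latter kind. It follows that
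\begin{equation}\label{eq_one}
q_{N,M}(n)\equiv q_A(n-h)+q_B(n-h-1).
\end{equation}
On the other hand $h$ has the same parity as $d-r$, so Lemma \ref{lem_hilb}(ii) gives
\begin{equation}\label{eq_two}
q_A(n)\equiv q_B(n)+(-1)^{r-1}q_{M,N}(-n-2c).
\end{equation}
Substituting \eqref{eq_two} in \eqref{eq_one}, and using $h-2c=d-r$, we find
\begin{displaymath}
q_{N,M}(n)-(-1)^{r-1}q_{M,N}(d-r-n)\equiv q_B(n-h)+q_B(n-h-1).
\end{displaymath}
The module $B$ has dimension at most $r-1$, so the right hand side has degree at most $r-2$. In particular $q_{N,M}$ has degree $r-1$. If $r\geq 2$ then, for either parity of $n$, the coefficient of $n^{r-2}$ on the right is the sum of the coefficients of $n^{r-2}$ in the even and the odd polynomial of $q_B$. Both of these are non-negative.
\end{proof}

\begin{rem}
The proof identifies the coefficient of $n^{r-2}$ in \eqref{eq_recip}. Let $r\geq 2$ and let $\p\supseteq \n S$ be a prime with $\dim S/\p=r-1$. By local duality $B_\p$ is the Matlis dual of the $\p$-torsion submodule of $E_\p=H_\p$. So the coefficient is zero if and only if $H(M,N)$ has no associated prime $\p$ of this kind.
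\end{rem}

For $r\geq 1$ and $i\in\mathbb{Z}/2$, let $a_i(M,N)$ denote the coefficient of $n^{r-1}$ in the polynomial which gives $q_{M,N}(n)$ for $n$ of parity $i$. We can now answer the question from \cite{BMP}.

\begin{cor}\label{cor_leading}
In the situation of Theorem \ref{thm_growth}, suppose $r\geq1$. Then
\begin{displaymath}
a_i(N,M)=a_{i+d+r}(M,N)\quad\text{for } i\in\mathbb{Z}/2.
\end{displaymath}
In particular $a_0+a_1$ is symmetric in $M$ and $N$. The quasi-polynomials $q_{M,N}$ and $q_{N,M}$ have the same leading term if and only if $d+r$ is even or $a_0(M,N)=a_1(M,N)$.
\end{cor}
\begin{proof}
For $n$ of parity $i$, the coefficient of $n^{r-1}$ in $(-1)^{r-1}q_{M,N}(d-r-n)$ is $a_{i+d+r}(M,N)$.
\end{proof}

Taking $N=M$ gives a statement about self-extensions.

\begin{cor}
Let $M$ be a module of finite complete intersection dimension over a Gorenstein local ring of dimension $d$. Suppose $\Ext^n_R(M,M)$ has finite length for $n\gg0$ and $q_{M,M}$ has degree $r-1\geq0$. If $d+r$ is odd then $a_0(M,M)=a_1(M,M)>0$. In particular $\Ext^n_R(M,M)\neq0$ for all $n\gg0$.
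\end{cor}

\begin{rem}
Over a complete intersection the two polynomials giving the Betti numbers of a module have the same leading term \cite[Theorem~9.2.1]{Avr}. That is, $a_0(M,k)=a_1(M,k)$. So Corollary \ref{cor_leading} contains the theorem of \cite{BMP} on Betti and Bass numbers, and it explains why no interchange is seen there.

For isolated hypersurface singularities the corollary also follows from the duality for stable cohomology in \cite{Buc}, together with periodicity. For $r\geq 2$ there is no periodicity, and that duality only compares positive degrees with negative ones.

The Gorenstein hypothesis cannot be removed, as the pair $(R,k)$ shows.
\end{rem}

\section{Even and odd degrees}\label{sec_parity}

It remains to see that $a_0$ and $a_1$ can differ when $d+r$ is odd. Up to a constant their difference is the generalized Herbrand difference of Celikbas and Dao \cite{CD}. We return to the setting of Section \ref{sec_duality} and assume $c\geq1$. We also assume that $M\otimes_RN$ has finite length, so that all $\Ext$ modules between $M$ and $N$ have finite length. The bounded complex $\Hom_Q(F,G)$ computes $\Ext^*_Q(M,N)$, and we set
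\begin{displaymath}
\xi(M,N)=\sum_i(-1)^i\ell\Ext^i_Q(M,N).
\end{displaymath}
The next lemma is a form of the change of rings formulas of Dao \cite{Dao} and of Celikbas and Dao \cite{CD}. We include a proof.

\begin{lem}\label{lem_euler}
The coefficient of $n^{c-1}$ in $q_{M,N}(n)$ for even $n$, minus the coefficient for odd $n$, is
\begin{displaymath}
\frac{\xi(M,N)}{2^{c-1}(c-1)!}.
\end{displaymath}
In particular $\xi(M,N)\neq0$ if and only if $r=c$ and $a_0(M,N)\neq a_1(M,N)$.
\end{lem}
\begin{proof}
Let $X_j$ be the quotient of $X(F,G)$ by $(\chi_1,\ldots,\chi_j)$, so that $X_c=\Hom_Q(F,G)$. The $(\chi)$-adic filtration shows that each $H^nX_j$ has finite length. Put $P_j(t)=\sum_n\ell(H^nX_j)t^n$. As $H^*X_j$ is finitely generated over $Q[\chi_{j+1},\ldots,\chi_c]$, the series $(1-t^2)^{c-j}P_j(t)$ is a Laurent polynomial.

For $j<c$ let $Z_j(t)$ be the length series of the kernel of $\chi_{j+1}$ on $H^*X_j$. The exact sequence $0\to X_j(-2)\to X_j\to X_{j+1}\to0$ gives
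\begin{displaymath}
P_{j+1}(t)=(1-t^2)P_j(t)+t(1+t)Z_j(t).
\end{displaymath}
The kernel is finitely generated over $Q[\chi_{j+2},\ldots,\chi_c]$, so $(1-t^2)^{c-j-1}Z_j(t)$ is a Laurent polynomial. Multiply the displayed equation by $(1-t^2)^{c-j-1}$ and set $t=-1$. We see that the value of $(1-t^2)^{c-j}P_j(t)$ at $t=-1$ is independent of $j$. For $j=c$ it is $\xi(M,N)$.

Thus the term of order $c$ in the polar part of $P_0(t)$ at $t=-1$ is $\xi(M,N)/(2^c(1+t)^c)$. It contributes $(-1)^n\xi(M,N)/(2^c(c-1)!)$ to the coefficient of $n^{c-1}$. The pole at $t=1$ contributes equally for both parities.
\end{proof}

\begin{thm}\label{thm_criterion}
Let $R=Q/(f_1,\ldots,f_c)$ be a complete intersection of dimension $d$. Let $M$ and $N$ be non-zero $R$-modules such that $M\otimes_RN$ has finite length and $r\geq 1$. Assume one of the following:
\begin{itemize}
\item[$(a)$] $Q$ is a regular local ring containing a field and $r=c$;
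\item[$(b)$] $Q$ is a standard graded polynomial ring over a field, the $f_j$ are forms of one degree $e$, and $M$ and $N$ are graded.
\end{itemize}
Then $q_{M,N}$ and $q_{N,M}$ have different leading terms if and only if
\begin{displaymath}
\dim M+\dim N=d+r
\end{displaymath}
and this number is odd.
\end{thm}
\begin{proof}
We use Corollary \ref{cor_leading}, after localizing at the irrelevant ideal in case (b). It suffices to show that $a_0(M,N)\neq a_1(M,N)$ exactly when $\dim M+\dim N=d+r$.

Assume (a), so that $d+r=\dim Q$. For a $Q$-module $L$ with $L\otimes_QN$ of finite length, write $\mu(L,N)=\sum_i(-1)^i\ell\Tor^Q_i(L,N)$. By Serre's theorem \cite[Chapter~V]{Ser} we have $\dim L+\dim N\leq\dim Q$, and $\mu(L,N)$ is non-zero exactly when equality holds. Since $M$ is perfect as a complex over $Q$,
\begin{displaymath}
\xi(M,N)=\sum_p(-1)^p\mu(\Ext^p_Q(M,Q),N).
\end{displaymath}
The modules $\Ext^p_Q(M,Q)$ are supported on the support of $M$. The one with $p=\dim Q-\dim M$ has the same dimension as $M$, and all the others are zero or have smaller dimension. So $\xi(M,N)\neq0$ if and only if $\dim M+\dim N=\dim Q$ (compare \cite{Chan}). Now apply Lemma \ref{lem_euler}.

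Assume (b). We count Hilbert series, in the manner of Peskine and Szpiro \cite{PS}. Choose graded free models and give each $\chi_j$ internal degree $-e$, so that $D$ preserves the internal degree. Write $h_E(u)$ for the Hilbert series of $E$ with respect to this degree. A finite graded free resolution of $M$ over $Q$ gives
\begin{displaymath}
\sum_i(-1)^ih_{\Ext^i_Q(M,N)}(u)=\frac{h_M(u^{-1})h_N(u)}{h_Q(u^{-1})}.
\end{displaymath}
The spectral sequence of the $(\chi)$-adic filtration converges to $H=H(M,N)$ and starts with $k[\chi]\otimes_k\Ext^*_Q(M,N)$. This is finite dimensional in each internal degree. Comparing Euler characteristics we obtain
\begin{displaymath}
h_{H^\ev}(u)-h_{H^\od}(u)=\frac{h_M(u^{-1})h_N(u)}{h_Q(u^{-1})(1-u^{-e})^c}.
\end{displaymath}
The right hand side has a pole of order exactly $\dim M+\dim N-d$ at $u=1$, where a negative order means a zero.

The modules $H^\ev$ and $H^\od$ are finitely generated over $k[\chi]$, on which the two gradings are proportional. So they have finite filtrations by shifts of rings $k[\chi]/\p$, with $\p$ a homogeneous prime and $\dim k[\chi]/\p\leq r$. A factor of dimension $r$ and multiplicity $m$ contributes $m/(1-u^{-e})^r$, up to poles of lower order, to the Hilbert series. It also contributes $m/(2^{r-1}(r-1)!)$ to $a_0$ or to $a_1$, according to its parity. The other factors contribute neither to the pole of order $r$ nor to $a_0$ and $a_1$. Hence the left hand side has a pole of order $r$ at $u=1$ if and only if $a_0\neq a_1$.
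\end{proof}

The interchange can be as complete as possible, in any positive complexity.

\begin{ex}\label{ex_linear}
Let $d>r\geq1$ with $d+r$ odd, and put $w=d-r$. Consider
\begin{displaymath}
Q=k[[x_1,\ldots,x_r,y_1,\ldots,y_r,z_1,\ldots,z_w]],\qquad R=Q/(x_1y_1,\ldots,x_ry_r),
\end{displaymath}
together with the $R$-modules $M=Q/(x)$ and $N=Q/(y,z)$. The ring $R$ has dimension $d$. Koszul complexes show that $\Ext^*_Q(M,N)$ is a copy of $k$ in degree $r$, and that $\Ext^*_Q(N,M)$ is a copy of $k$ in degree $d$. The spectral sequences of the $(\chi)$-adic filtrations therefore degenerate, for reasons of parity, and
\begin{displaymath}
\sum_n\ell\Ext^n_R(M,N)\,t^n=\frac{t^r}{(1-t^2)^r},\qquad \sum_n\ell\Ext^n_R(N,M)\,t^n=\frac{t^d}{(1-t^2)^r}.
\end{displaymath}
Both sequences of lengths have degree $r-1$, but there is no $n$ for which both are non-zero. The smallest case is $R=k[[x,y,z]]/(xy)$ with $M=R/(x)$ and $N=R/(y,z)$.
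\end{ex}

One might expect the theorem of \cite{BMP} to extend at least from the residue field to all modules of finite length. This is not so.

\begin{ex}\label{ex_DHM}
Let $Q$ be the localization of $k[x,y,u,v]/(xy-uv)$ at the origin, and let $N=Q/(x,u)$. Dutta, Hochster and McLaughlin \cite{DHM} constructed a $Q$-module $L$ of finite length and finite projective dimension with
\begin{displaymath}
\sum_i(-1)^i\ell\Tor_i^Q(L,N)=-1.
\end{displaymath}
Put $M=\Ext^3_Q(L,Q)$. This module also has finite length and finite projective dimension, and $\RHom_Q(M,Q)$ is $L$ placed in degree $3$. Hence $\Ext^i_Q(M,N)\cong\Tor^Q_{3-i}(L,N)$ and $\xi(M,N)=1$.

Choose $m$ with $x^mM=0$ and let $R=Q/(x^m)$. This is a complete intersection of dimension $2$, and $M$ and $N$ are $R$-modules. Lemma \ref{lem_euler}, applied with $c=1$, gives $r=1$ and $a_0(M,N)-a_1(M,N)=1$. As $d+r=3$, Corollary \ref{cor_leading} gives $a_0(N,M)-a_1(N,M)=-1$. So the leading terms differ, although $M$ has finite length.

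Here $\dim M+\dim N=2<d+r$. The criterion of Theorem \ref{thm_criterion} therefore does not extend to arbitrary pairs over arbitrary complete intersections.
\end{ex}

We close with a point which these results do not decide. Corollary \ref{cor_leading} reduces the comparison of leading terms to the equality $a_0=a_1$, and our examples in which this fails have dimension at least two. Over an artinian complete intersection the leading terms agree when $r$ is even, and in the graded situation of Theorem \ref{thm_criterion}(b). They also agree when $r$ is the codimension, since for regular $Q$ of positive dimension $\xi(M,N)=\ell(M)\ell(N)\xi(k,k)=0$. We do not know whether $a_0=a_1$ for every pair of modules over an artinian complete intersection.

\end{document}
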